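\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\hd}{\mathbb H^2}
\newcommand{\pain}{\partial_\infty}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Stable vertical planar ends]{A short proof that stable vertical
planar ends in $\hd\times\R$ have finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Sa Earp and Toubiana: a stable
minimal annular end in $\hd\times\R$ whose asymptotic points of finite
height lie on two vertical lines has finite total curvature, converges to
a vertical plane and, when embedded, is a horizontal graph outside a
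compact set. Apart from the curvature estimate for stable surfaces, the
proof uses one explicit test function, one integration by parts and a
covering argument.
\end{abstract}

\maketitle

\section{Introduction}

The asymptotic behavior of a minimal end of finite total curvature in
$\hd\times\R$ is well understood, thanks to L.~Hauswirth and H.~Rosenberg
\cite{HR} and to L.~Hauswirth, B.~Nelli, R.~Sa Earp and E.~Toubiana
\cite{HNST}; see \cite{CR} for a recent account. Conversely, one may ask
which conditions at infinity force the total curvature to be finite.
Stability alone does not: a slice $\hd\times\{t\}$ is stable and has
curvature $-1$.

\smallskip

Sa Earp and Toubiana \cite{SET} showed that stability does suffice for an
annular end whose asymptotic points of finite height lie on two vertical
lines. They also showed that such an end converges to a vertical plane, and
is a horizontal graph if it is embedded. In this paper we give a short
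proof of their theorem, with the same hypotheses and all three conclusions
(Theorem~\ref{T.main}).

\smallskip

The proof in \cite{SET} first shows that the vertical component $n_3$ of
the unit normal tends to zero. It then finds the conformal type of the end
and a normal form of its Hopf differential, cuts the end into sectors, and
applies the Gauss--Bonnet formula to large polygons, using exponential
decay estimates from \cite{HNST}. The remaining conclusions come from the
analysis of horizontal sections in \cite{HNST}.

Later, L.~Hauswirth, A.~Menezes and M.~Rodr\'iguez \cite{HMR} obtained
finite total curvature, without assuming stability, for all proper annular
ends asymptotic to an admissible polygon at infinity. They use compact
minimal annuli as barriers, the Dragging Lemma of \cite{CHR}, curvature
estimates, and the conformal theory of \cite{HR,HNST}. Their theorem is
more general, and we do not reprove it.

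\smallskip

Our proof needs neither that conformal theory nor any auxiliary minimal
surface. The main observation is that $w=-\frac12\log(1-n_3^2)$ is a
nonnegative function with $\Delta w=|K|$, where $K$ is the Gaussian
curvature. Once $n_3\to0$, the divergence theorem bounds the total
curvature by a single integral over a compact curve. No rate of decay and
no area estimate is required. The other two conclusions follow because the
end is, at infinity, a covering of the vertical plane. The only result we
quote from the theory of minimal surfaces in three-manifolds is the
curvature estimate for stable surfaces \cite{S,RST}, which \cite{SET} also
uses.

\smallskip

Several ideas are borrowed. The plan of trapping the end in thin slabs and
then using the curvature estimate to get $n_3\to0$ is that of \cite{SET}.
Barriers of bounded height in a vertical halfspace were used by Nelli,
Sa Earp and Toubiana \cite{NST}; we replace their minimal barriers by a
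function built from the grim reaper curve. Step~\ref{S.gradient} is
Landau's interpolation argument. The identity $\Delta w=-K$ is the
classical formula for the curvature in isothermal coordinates, and is
implicit in the form of the metric given in \cite{HST}. Projecting an end
and ordering its sheets is a standard device in $\R^3$; compare \cite{JM}.

\section{Main theorem}

We begin with the definitions, which are those of \cite{SET}. Asymptotic
boundaries are taken in the product compactification
$(\hd\cup\pain\hd)\times[-\infty,+\infty]$, and $t$ denotes the height. A
{\em vertical plane} is a product $P=\gamma\times\R$, where $\gamma$ is a
complete geodesic of $\hd$.

\begin{definition}
A {\em vertical planar end} is an oriented annulus
$E\simeq\mathbb S^1\times[0,\infty)$, properly and minimally immersed in
$\hd\times\R$, such that
\begin{equation}\label{E.hyp}
 \pain E\cap(\pain\hd\times\R)\subset\pain P
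\end{equation}
for some vertical plane $P$. Nothing is assumed about asymptotic points of
infinite height.
\end{definition}

\begin{definition}
The end $E$ {\em converges to} $P$ if $\pain E=\pain P$ and, for each
$\rho>0$, the points of $E$ at distance at least $\rho$ from $P$ form a
compact set.
\end{definition}

\begin{definition}
Let $\beta$ be a geodesic of $\hd$. A nonempty subset of $\hd\times\R$ is a
{\em horizontal graph} with respect to $\beta$ if it has at most one point
on each curve $\widetilde\beta\times\{t\}$, where $t\in\R$ and
$\widetilde\beta$ is $\beta$ or one of its equidistant lines.
\end{definition}

\begin{theo}[Sa Earp--Toubiana]\label{T.main}
Let $E$ be a stable vertical planar end, and let $P=\gamma\times\R$ be as
in \eqref{E.hyp}. Then $\int_E|K|<\infty$ and $E$ converges to $P$. If $E$
is embedded and $\beta$ is a geodesic orthogonal to $\gamma$, then the
complement of some compact subset of $E$ is a horizontal graph with respect
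to $\beta$.
\end{theo}

We recall the curvature estimate of R.~Schoen \cite{S}, in the form given
by H.~Rosenberg, R.~Souam and E.~Toubiana \cite[Main Theorem]{RST}. There
is a universal constant $C$ such that the second fundamental form $A$ of a
two-sided stable minimal surface $\Sigma$, immersed in a complete
three-manifold with sectional curvatures in $[-1,1]$, satisfies
\begin{equation}\label{E.RST}
 |A(p)|\leq\frac{C}{\min\{d_\Sigma(p,\partial\Sigma),\,\pi/2\}}
 \qquad(p\in\Sigma).
\end{equation}

\medskip

\noindent{\bf Notation.} Let $(x,s)$ be Fermi coordinates along $\gamma$,
with $\beta=\{x=0\}$. Thus $s$ is the signed distance to $P$, and the
metric of $\hd\times\R$ is
\[
 \cosh^2\!s\;dx^2+ds^2+dt^2 .
\]
Three elementary facts about these coordinates are collected in
Proposition~\ref{P.formulas} in the Appendix.

We write $D$ and $D^2$ for the ambient gradient and Hessian, and $\nabla$
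and $\Delta$ for the gradient and Laplacian of $E$. By minimality,
$\Delta f$ is the trace of $D^2f$ on the tangent plane, for any ambient
function $f$. Let $N$ be the unit normal and
$n_3=\langle N,\partial_t\rangle$. Ambient sets and functions are pulled
back to $E$ by the immersion, and limits on $E$ are taken as the point
leaves every compact subset.

\bigskip

\noindent{\em Proof of Theorem \ref{T.main}.}
We use hypothesis \eqref{E.hyp} in the following form:
\begin{equation}\label{E.proper}
 E\cap\{|x|\leq L,\ |t|\leq L\}\ \text{ is compact for every } L>0 .
\end{equation}
Indeed, along a divergent sequence in this set we would have
$|s|\to\infty$, by properness. A subsequence would then converge, at finite
height, to an endpoint of a geodesic $\{x=\text{const}\}$. Such a point is
not in $\pain P$.

\begin{step}\label{S.slab}
We have $s\to0$ on $E$.
\end{step}

\noindent{\em Proof of Step \ref{S.slab}.}
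By symmetry, it is enough to show that $E\cap\{s\geq2\rho\}$ is compact for
each $\rho>0$. Fix $\varepsilon\in(0,\tanh\rho)$ and let
$p=(x_0,s_0,t_0)$ be a point of this set. Let $\sigma$ be the signed
distance to the geodesic of $\hd$ that crosses $\{x=x_0\}$ orthogonally at
$s=\rho$, with the sign for which $\sigma(p)=s_0-\rho\geq\rho$. Put
\[
 Q=\Big\{\sigma\geq0,\ |t-t_0|\leq\frac{\pi}{2\varepsilon}\Big\}.
\]
By Proposition~\ref{P.formulas}(2), on $Q$ we have
\begin{equation}\label{E.Q}
 \cosh(x-x_0)\leq\coth\rho,\qquad |t-t_0|\leq\frac{\pi}{2\varepsilon}.
\end{equation}
Hence $E\cap Q$ is compact, by \eqref{E.proper}.

We claim that $Q$ meets $\partial E$. Suppose it does not. The function
\[
 f=\sigma+\frac1\varepsilon\log\cos\big(\varepsilon(t-t_0)\big)
\]
tends to $-\infty$ at the top and bottom of $Q$, so it attains its maximum
over $E\cap Q$ at some point $q$ with $|t(q)-t_0|<\pi/(2\varepsilon)$. Since
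$\sigma(q)\geq f(q)\geq f(p)\geq\rho$, the point $q$ is interior to $Q$.
It is therefore an interior local maximum of $f$ on $E$.

Put $\tau=\tan\big(\varepsilon(t(q)-t_0)\big)$. At $q$ the vector
$Df=D\sigma-\tau\partial_t$ is normal to $E$. So $T_qE$ has an orthonormal
basis consisting of a horizontal unit vector $e_1\perp D\sigma$ and of
$e_2=(\tau D\sigma+\partial_t)/\sqrt{1+\tau^2}$. By
Proposition~\ref{P.formulas}(1),
\[
 \Delta f(q)=D^2f(e_1,e_1)+D^2f(e_2,e_2)
 =\tanh\sigma(q)-\frac{\varepsilon(1+\tau^2)}{1+\tau^2}
 \geq\tanh\rho-\varepsilon>0 .
\]
This is impossible at a maximum, and the claim follows.

As $\partial E$ is compact, the claim and \eqref{E.Q} bound $|x_0|$ and
$|t_0|$ independently of $p$. We conclude by \eqref{E.proper}. \qed

\begin{step}\label{S.gradient}
We have $|\nabla s|\to0$ and $n_3\to0$ on $E$.
\end{step}

\noindent{\em Proof of Step \ref{S.gradient}.}
Fix $h\in(0,1)$ and let $p\in E$ satisfy $d_E(p,\partial E)\geq2$. Let
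$c\colon[0,h]\to E$ be a unit speed geodesic of $E$ with $c(0)=p$ and
$(s\circ c)'(0)=|\nabla s(p)|$. By Proposition~\ref{P.formulas}(1) and
\eqref{E.RST},
\[
 |(s\circ c)''|=\big|D^2s(c',c')+\langle Ds,N\rangle A(c',c')\big|\leq1+C .
\]
Taylor's formula gives
\[
 |\nabla s(p)|\leq\frac{|s(p)|+|s(c(h))|}{h}+\frac{1+C}{2}\,h .
\]
When $p$ diverges, so does $c(h)$. Hence Step~\ref{S.slab} yields
$\limsup|\nabla s|\leq(1+C)h/2$, and $h$ is arbitrary. Finally, $Ds$ and
$\partial_t$ are orthonormal, so
$n_3^2\leq1-\langle N,Ds\rangle^2=|\nabla s|^2$. \qed

\begin{step}\label{S.curvature}
The total curvature of $E$ is finite.
\end{step}

\noindent{\em Proof of Step \ref{S.curvature}.}
By Step~\ref{S.gradient}, there is a subannulus
$E'=\mathbb S^1\times[T,\infty)$, $T>0$, on which
$|\nabla t|^2=1-n_3^2>0$. On $E'$ the function $w=-\log|\nabla t|$ is
nonnegative and tends to $0$.

The height $t$ is harmonic on $E$. If $t^*$ is a local harmonic conjugate,
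the metric of $E'$ reads $e^{2w}(dt^2+dt^{*2})$, so $K=-\Delta w$. By the
Gauss equation, $K=-n_3^2-\frac12|A|^2\leq0$. Therefore
\[
 \Delta w=|K|\qquad\text{on }E'.
\]

Given $\eta>0$, choose a smooth nondecreasing function
$\chi\colon\R\to[0,1]$ that equals $0$ on $(-\infty,\eta/2]$ and $1$ on
$[\eta,\infty)$. Since $w\to0$, the function $\chi(w)$ has compact support
in $E'$. Integrating by parts, with $\nu$ the outer conormal, we get
\[
 \int_{\{w\geq\eta\}}|K|\leq\int_{E'}\chi(w)\,\Delta w
 =\int_{\partial E'}\chi(w)\,\partial_\nu w-\int_{E'}\chi'(w)|\nabla w|^2
 \leq\int_{\partial E'}|\nabla w| .
\]
Let $\eta\to0$. Being real analytic, $w$ either vanishes on a set of measure
zero only, or vanishes identically, in which case $K\equiv0$ on $E'$. In
both cases
\[
 \int_{E'}|K|\leq\int_{\partial E'}|\nabla w|<\infty .
\]
The rest of $E$ is relatively compact, so the step is proved. \qed

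\bigskip

Let $y$ be the signed distance to $\beta$, and let
$\Pi=(y,t)\colon\hd\times\R\to\R^2$. The fibers of $\Pi$ are exactly the
curves $\widetilde\beta\times\{t\}$ in the definition of a horizontal
graph. By Proposition~\ref{P.formulas}(3), each fiber is parametrized by
$s\in\R$, and its unit tangent vector $\xi$ satisfies
\begin{equation}\label{E.xi}
 |ds(\xi)|\geq\frac1{\cosh s}.
\end{equation}

\begin{step}\label{S.cover}
There is a closed disk $B\subset\R^2$ such that
$E_0=E\cap\Pi^{-1}(\R^2\setminus B)$ has compact complement in $E$, and
$\Pi\colon E_0\to\R^2\setminus B$ is a connected finite covering. Moreover,
$E$ converges to $P$.
\end{step}

\noindent{\em Proof of Step \ref{S.cover}.}
Since $|x|\leq|y|$ by Proposition~\ref{P.formulas}(3), the map $\Pi|_E$ is
proper, by \eqref{E.proper}. At a critical point of $\Pi|_E$ the vector
$\xi$ is tangent to $E$, so $|\nabla s|\cosh s\geq1$ by \eqref{E.xi}. By
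Steps \ref{S.slab} and \ref{S.gradient}, the critical points form a compact
set. Choose $B$ containing the images of this set and of $\partial E$.

Then $E\setminus E_0$ is compact, and $\Pi\colon E_0\to\R^2\setminus B$ is
a proper local diffeomorphism of a nonempty surface without boundary.
Hence it is a finite covering. Each component of $E_0$ maps onto
$\R^2\setminus B$, so it is unbounded. As $E$ has only one end, $E_0$ is
connected.

For $p\in E_0$, let $p'$ be the point of $P$ on the same fiber of $\Pi$. By
\eqref{E.xi}, the arc of the fiber from $p$ to $p'$ has length at most
$\sinh|s(p)|$, and this tends to $0$. The map $p\mapsto p'$ is proper, and
its image is the complement of a compact subset of $P$. Two sequences whose
mutual distance tends to $0$ have the same asymptotic points, so
$\pain E=\pain P$. Together with Step~\ref{S.slab}, this says that $E$
converges to $P$. \qed

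\begin{step}\label{S.graph}
If $E$ is embedded, then $E_0$ is a horizontal graph with respect to
$\beta$.
\end{step}

\noindent{\em Proof of Step \ref{S.graph}.}
Over a small disk in $\R^2\setminus B$, the sheets of the covering are
graphs $s=u_i(y,t)$ of finitely many continuous functions. They are
disjoint because $E$ is embedded, so we may order them:
$u_1<\dots<u_k$. Consequently, the points of $E_0$ at which $s$ is smallest
in their fiber form a nonempty set that is open and closed in $E_0$. By
connectedness this set is $E_0$. Thus $k=1$, and $\Pi$ is injective on
$E_0$. This proves Step~\ref{S.graph} and Theorem~\ref{T.main}. \qed

\begin{remark}
Stability was used only in Step~\ref{S.gradient}, to bound $|A|$. The same
proof therefore applies to any vertical planar end with bounded second
fundamental form.
\end{remark}

\section{Appendix}

\begin{prop}\label{P.formulas}
Let $(x,s)$ be the Fermi coordinates introduced above.
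\begin{enumerate}
\item If $\sigma$ is the signed distance to a vertical plane, then
$D^2\sigma(v,v)=\tanh\sigma\,\langle v,e\rangle^2$, where $e$ is a
horizontal unit vector orthogonal to $D\sigma$.

\item Let $\rho>0$. The geodesic that crosses $\{x=x_0\}$ orthogonally at
$s=\rho$ bounds a half-plane not containing $\gamma$, and
$\cosh(x-x_0)\leq\coth\rho$ on this half-plane.

\item The signed distance $y$ to $\beta=\{x=0\}$ satisfies $|x|\leq|y|$.
The pair $(y,s)$ is a global coordinate system on $\hd$, and a unit vector
$\xi$ tangent to a level curve of $y$ satisfies $|ds(\xi)|\geq1/\cosh s$.
\end{enumerate}
\end{prop}

\begin{proof}
All vertical planes are congruent, so in (1) we may take $\sigma=s$. The
form of the metric then gives $D^2s=\tanh s\,(\cosh s\,dx)^2$.

In the hyperboloid model, with Lorentz product of signature $(-,+,+)$, the
point $(x,s)$ is $X=(\cosh s\cosh x,\ \cosh s\sinh x,\ \sinh s)$. If $n$ is
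a unit spacelike vector, then $\langle X,n\rangle$ is the hyperbolic sine
of the signed distance from $X$ to the geodesic $n^\perp$.

For (2), take $n=(\sinh\rho\cosh x_0,\ \sinh\rho\sinh x_0,\ \cosh\rho)$.
The signed distance $\sigma$ to the geodesic in question is given by
\[
 \sinh\sigma=\cosh\rho\,\sinh s-\sinh\rho\,\cosh s\,\cosh(x-x_0).
\]
Thus $\sigma<0$ on $\gamma$, and $\sigma\geq0$ implies
$\tanh\rho\,\cosh(x-x_0)\leq\tanh s<1$.

For (3), take $n=(0,1,0)$. Then $\sinh y=\cosh s\,\sinh x$, which gives
the first two assertions. Differentiating along $\xi$, we find
$\cosh s\,dx(\xi)=-\sinh s\,\tanh x\,ds(\xi)$. Hence
\[
 1=\cosh^2\!s\;dx(\xi)^2+ds(\xi)^2\leq\cosh^2\!s\;ds(\xi)^2 .\qedhere
\]
\end{proof}

\end{document}
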